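\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Pro}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[equation]{Example}
\newtheorem{deft}[equation]{Definition}
\numberwithin{equation}{section}

\def\bbbf{\mathbb{F}}
\def\sub{\subseteq}
\def\op{\oplus}
\def\rk{\operatorname{rk}}
\def\End{\operatorname{End}}
\def\Hom{\operatorname{Hom}}
\def\fgl{\mathfrak{fgl}}
\def\gl{\mathfrak{gl}}

\begin{document}
\centerline{\bf Lie Superalgebras Generated by Transformations of Small Rank}

\vspace{0.7cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\textbf{Abstract.} Over an algebraically closed field of characteristic not $2$, we show that an irreducible linear Lie superalgebra generated by transformations of rank at most $r$ is of linear, queer, orthosymplectic or periplectic type once the dimension of the module exceeds a constant multiple of $r^2\log^2(4r)$; the exponent of $r$ cannot be lowered. We also classify the infinite dimensional simple finitary Lie superalgebras over every field of characteristic not $2$.

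\section{Introduction}
In 1999, Baranov \cite{Ba} classified the simple finitary Lie algebras of characteristic zero, that is, the simple Lie algebras which can be realized by transformations of finite rank; see also Leinen and Puglisi \cite{LP}. In 2002, Baranov and Strade \cite{BS} classified the simple and the irreducible finitary Lie algebras over algebraically closed fields of characteristic different from $2$ and $3$. This subject has a finite dimensional side: how large can an irreducible module be, if the algebra is generated by elements of rank at most $r$ and is not a classical algebra on its natural module? For finite quasisimple groups, Hall, Liebeck and Seitz \cite{HLS} and Guralnick and Saxl \cite{GuS} answered the corresponding question with a bound of order $r^2$, apart from the natural modules of classical and alternating groups. Their proofs use the classification of finite simple groups. Related estimates for Lie algebras of simple algebraic groups are due to Garibaldi and Guralnick \cite{GG}.

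For Lie superalgebras, the available classifications start from a root decomposition. In 2004, Penkov \cite{P} treated simple direct limits of classical Lie superalgebras under root injections. Yousofzadeh \cite{Y1}, extending work of Serganova \cite{S}, classified locally finite root supersystems, and then studied the locally finite basic classical simple Lie superalgebras which carry them \cite{Y2}. To our knowledge, both the classification of simple finitary Lie superalgebras and the question on small rank have been open, even over $\mathbb C$. The theorems of Lie, Levi and Weyl fail for superalgebras, and in positive characteristic there is no list of finite dimensional simple Lie superalgebras to consult.

Here we treat both problems in all characteristics other than $2$. Over an algebraically closed field, we prove that an irreducible subalgebra of $\gl(V)$ generated by homogeneous elements of rank at most $r$, with
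$$\dim V>5\cdot10^4\,r^2\log_2^2(4r),$$
lies between one of $\gl,\mathfrak q,\mathfrak{osp},\mathfrak{pe}$ and its derived algebra (Theorem \ref{finite}). The bound is optimal up to the constant and the logarithmic factor; we do not know whether that factor is needed. We are not aware of such a bound even for arbitrary modular Lie algebras. Over any field of characteristic not $2$, we determine the infinite dimensional irreducible and simple finitary Lie superalgebras (Theorem \ref{infinite}). No classification of finite dimensional simple Lie algebras or superalgebras is used.

Parts of the proof have analogues in \cite{Y1}. There, a bound obtained from root strings gives local finiteness. In the real type, the nonsingular roots are then seen to project onto small orbits in the sense of \cite{S}, the typical one being the set of weights $\epsilon_i$ of a natural module, whose differences are roots. Finally, the system is recovered as a direct union of finite ones. Since no root decomposition is given to us, we work with operators in place of weights, and no theorem of \cite{Y1} is needed. A bound on strings of monomials (Lemma \ref{short}) produces a small corner of the enveloping associative algebra. The part of the Lie superalgebra which leaves a corner is a module over an associative algebra, as a sum of natural modules would be (Lemma \ref{leave}); this replaces small orbits. Brackets of such elements give the analogues of the root spaces of $\epsilon_i-\epsilon_j$, and a direct union finishes the argument. Our calculations with idempotents are in the tradition of Herstein \cite{He} and of the graded versions of his theory in \cite{Mo,GS}.

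Section 2 collects what we need about associative superalgebras. Section 3 has two subsections: the first studies self-adjoint idempotents, and the second shows how to recognize a Lie superalgebra from one finite corner. Section 4 contains the two classification theorems.

\section{Preliminaries}
The ground field $\bbbf$ has characteristic different from $2$. Subspaces, subalgebras, ideals and modules are $\mathbb Z_2$-graded, and $|a|$ is the parity of a homogeneous element $a$. Dimensions and ranks are total dimensions over $\bbbf$. Associative algebras need not be unital, and $1$ stands for the identity operator. The span of all products $xy$ with $x\in X$, $y\in Y$ is written $XY$, and $[\cdot,\cdot]$ is the supercommutator. We use only the elementary half of the Poincar\'e--Birkhoff--Witt theorem: each product of elements of an ordered homogeneous basis of a Lie superalgebra can be rewritten in terms of ordered monomials in which no odd element is repeated.

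\begin{deft}
For a superspace $V$, let $\fgl(V)$ be the algebra of endomorphisms of finite rank. A Lie superalgebra is \emph{finitary} if it embeds in some $\fgl(V)$. A nonzero Lie or associative subalgebra of $\fgl(V)$ is \emph{irreducible} if it leaves no subspace invariant other than $0$ and $V$.
\end{deft}

\begin{Example}\label{R}
Let $D$ be a finite dimensional division superalgebra, so that its nonzero homogeneous elements are invertible. Let $V\neq0$ be a right $D$-module and $\Pi$ a left $D$-subspace of $\Hom_D(V,D)$ which separates the points of $V$. The maps $v\mapsto w\pi(v)$, with $w\in V$ and $\pi\in\Pi$, span an associative subalgebra $R=R(V,\Pi)$ of $\fgl(V)$. A \emph{superinvolution} of $R$ is an even $\bbbf$-linear map $\sigma$ with $\sigma^2=\mathrm{id}$ and $\sigma(ab)=(-1)^{|a||b|}\sigma(b)\sigma(a)$. Its skew elements form a Lie superalgebra
$$K(R,\sigma):=\{a\in R\mid\sigma(a)=-a\}.$$
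\end{Example}

\begin{deft}
A Lie subalgebra $L$ of $\fgl(V)$ is \emph{standard} if $[K,K]\sub L\sub K$, where $K=R$ or $K=K(R,\sigma)$ as in Example \ref{R}.
\end{deft}

We recall the graded density theorem \cite{R}. The centralizer of an irreducible associative algebra $R$ on $V$, written on the right, is a division superalgebra $D$, and finitely many $D$-independent homogeneous vectors can be sent to arbitrarily prescribed vectors by an element of $R$. The next lemma is the graded form of well-known results of Jacobson and Litoff.

\begin{lem}\label{assoc}
(i) Each irreducible associative subalgebra of $\fgl(V)$ has the form $R(V,\Pi)$.

(ii) The algebra $R=R(V,\Pi)$ is irreducible and simple. We have $a\in aR\cap Ra$ for $a\in R$, and each finitely generated one-sided ideal is generated by an even idempotent.

(iii) The space $V':=\Hom_\bbbf(V,\bbbf)R$ is an irreducible right $R$-module which separates the points of $V$.
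\end{lem}
\begin{proof}
(i) Let $R$ be the subalgebra and $0\neq a\in R$ homogeneous. The centralizer $D$ acts faithfully on $aV$, so it is finite dimensional. Write $av=\sum w_i\pi_i(v)$, where the $w_i$ form a homogeneous $D$-basis of $aV$. By density, all maps $v\mapsto w\pi_i(v)$ lie in $R$. Take $\Pi$ to be the $D$-span of the $\pi_i$ obtained from all $a$. Their common kernel is a proper submodule, hence zero.

(ii) Irreducibility is clear. A finite subset of $R$ involves only finite dimensional $D$-subspaces $U\sub V$ and $\Pi_0\sub\Pi$, and these can be enlarged so as to be in perfect duality. So $R$ is a direct union of subalgebras isomorphic to algebras $\End_D(U)$. These have the remaining properties, and the properties pass to $R$.

(iii) The common kernel of a nonzero submodule $M$ of $V'$ is a proper submodule of $V$, hence zero. So for $a\in R$, every functional on the finite dimensional space $aV$ is the restriction of an element of $M$. Thus $\Hom_\bbbf(V,\bbbf)a=Ma\sub M$, and $M=V'$.
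\end{proof}

It is convenient to treat the two kinds of standard algebras together. Given $R=R(V,\Pi)$, put $W:=V\op V'$. Equip $W$ with the nondegenerate even supersymmetric form for which $V,V'$ are totally isotropic and $(\psi,v)=\psi(v)$ for $\psi\in V'$, $v\in V$. Adjoints are defined by $(av,w)=(-1)^{|a||v|}(v,a^*w)$. For homogeneous operators of finite rank which have adjoints,
$$a^{**}=a,\quad (ab)^*=(-1)^{|a||b|}b^*a^*,\quad (aW)^\perp=\ker a^*,\quad \rk a^*=\rk a.$$
\emph{The symbol $\rk$ always means the rank on $W$.} Extend each $a\in R$ by zero on $V'$. Then $a^*$ exists, vanishes on $V$, and acts on $V'$ as the supertranspose of $a$. Hence $R\op R^*$ is a direct sum of two simple algebras.

\begin{deft}
An \emph{envelope} is one of the following $*$-stable subalgebras of $\End W$:
$$A=R\op R^*,\qquad\text{or}\qquad A=\{a+\sigma(a)^*\mid a\in R\}\cong R,$$
where $\sigma$ is a superinvolution of $R$. We put $K:=\{a\in A\mid a^*=-a\}$, and we let $\kappa$ be the least rank of a nonzero homogeneous element of $A$.
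\end{deft}

Restriction to $V$ identifies $K$ with the Lie superalgebra $R$ in the first case, and with $K(R,\sigma)$ in the second. By Lemma \ref{assoc}, $A$ has no $*$-stable ideals other than $0$ and $A$, the second sentence of Lemma \ref{assoc}(ii) holds for $A$, and $A$ acts irreducibly on $V$ and on $V'$.

\begin{lem}\label{envelope}
For each irreducible Lie subalgebra $L$ of $\fgl(V)$, there is an envelope $A$ such that $L\sub K$ and $L$ generates $A$ as an associative algebra.
\end{lem}
\begin{proof}
The associative algebra generated by $L$ on $V$ is some $R=R(V,\Pi)$. Embed $L$ in $R\op R^*$ by $y\mapsto y-y^*$, and let $A$ be the associative algebra generated by the image. It is $*$-stable and projects onto both simple summands. So it is either $R\op R^*$ or the graph of an isomorphism $\theta:R\to R^*$. In the latter case, $\sigma(a):=\theta(a)^*$ is a superinvolution, since it equals $-\mathrm{id}$ on the generating set $L$.
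\end{proof}

\section{Lie subalgebras of an envelope}
Fix an envelope $A$ and put $\tau(a):=a-a^*$. Then $\tau(A)=K$, and a direct calculation gives
\begin{equation}\label{tau}
[y,z]=\tau(yz),\qquad [y,\tau(a)]=\tau([y,a])\qquad(y,z\in K,\ a\in A).
\end{equation}

\subsection{Projections}
A \emph{projection} is an even idempotent $p\in A$ with $p^*=p$. Projections $p,q$ are \emph{orthogonal} if $pq=0$; then also $qp=0$. We put $K_p:=K\cap pAp=\tau(pAp)$. If $p\neq0$, then $ApA$ is a nonzero $*$-stable ideal, so
\begin{equation}\label{full}
ApA=A.
\end{equation}

\begin{lem}\label{proj}
Let $I$ be a right ideal of $A$.

(i) If $I$ is finitely generated and the form is nondegenerate on $IW$, then the orthogonal projection onto $IW$ lies in $I$.

(ii) Let $S$ be a finite set of homogeneous elements of $A$ whose span is $*$-stable. There is a projection $f$ with $S\sub fAf$ and $\rk f\leq2\dim SW$. In particular, $K$ is the direct union of the algebras $K_f$.

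(iii) If $IW$ is not totally isotropic, then $I$ contains a nonzero projection of rank at most $2\kappa$.

(iv) If $IW$ has finite codimension $c$ in $W$ and $\dim W>2(c+2\kappa m)$, then $I$ contains $m$ mutually orthogonal nonzero projections.
\end{lem}
\begin{proof}
Let $e\in A$ be an even idempotent and $U:=eW$. Write $Ae^*e=Ae_1$ with $e_1$ an even idempotent. Then $e_1e=e_1$ and $\ker e_1=\ker e^*e$, so
\begin{equation}\label{radical}
U\cap U^\perp=U\cap\ker e_1=(e-ee_1)W.
\end{equation}

(i) Write $I=eA$. By \eqref{radical}, $e=ee_1$, so $e=ze^*e$ for some even $z\in A$. The element $eze^*\in I$ is the identity on $U$ and vanishes on $U^\perp=\ker e^*$.

(ii) Write $SA=eA$, so that $U=SW$. By \eqref{radical}, $U\cap U^\perp=e_0W$ for an even idempotent $e_0$. The spaces $e_0W$ and $e_0^*W$ are in perfect duality. Suppose that $u+v$, with $u\in U$ and $v\in e_0^*W$, is orthogonal to $U+e_0^*W$. Pairing with $e_0W$ gives $v=0$. Then $u\in e_0W$, and pairing with $e_0^*W$ gives $u=0$. So (i) provides a projection $f$ onto $U+e_0^*W$. For $s\in S$ we have $fs=s$ and $fs^*=s^*$, whence $s=fsf$.

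(iii) The homogeneous elements of rank $\kappa$ span a nonzero $*$-stable ideal, so they span $A$. Hence $I=IA$ is spanned by such elements too. By assumption, two of them, say $x,y\in I$, satisfy $x^*y\neq0$. For any such pair $\rk x^*y=\kappa$, which means that $xW$ and $yW$ are in perfect duality. If we can take $x=y$, apply (i) to $xA$. Otherwise $xW$ and $yW$ are totally isotropic, and (i) applies to $xA+yA$.

(iv) Suppose that we have found fewer than $m$ such projections, each of rank at most $2\kappa$, and let $p$ be their sum. The right ideal $(1-p)I$ lies in $I$, and $(1-p)IW$ has codimension at most $c+2\kappa m$. The dimension of a totally isotropic subspace of finite codimension is at most its codimension. So (iii) applies to $(1-p)I$ and gives one more projection.
\end{proof}

For mutually orthogonal nonzero projections $g_i$, we write $A_{ij}:=g_iAg_j$. By \eqref{full}, $A_{ij}A_{jk}=A_{ik}$; in particular, $A_{ij}\neq0$. For $i\neq j$, the map $\tau$ is injective on $A_{ij}$, and $\tau(A_{ij})=\tau(A_{ji})$. For distinct $i,j,k$, we have
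\begin{equation}\label{roots}
\tau(x)\tau(y)=xy,\qquad[\tau(x),\tau(y)]=\tau(xy)\qquad(x\in A_{ij},\ y\in A_{jk}).
\end{equation}
Thus the spaces $A_{ij}$ multiply like root spaces for the roots $\epsilon_i-\epsilon_j$.

\begin{lem}\label{two}
Let $g_1,g_2$ be orthogonal nonzero projections, $h:=g_1+g_2$ and $M:=\tau(A_{12})$. Then $[K_h,K_h]\sub M+[M,M]$.
\end{lem}
\begin{proof}
We have $K_h=K_{g_1}\op M\op K_{g_2}$, $[K_{g_i},M]\sub M$ and $[K_{g_1},K_{g_2}]=0$. For $x,y\in A_{12}$,
$$[\tau(x),\tau(y)]=-\tau(xy^*)-\tau(x^*y).$$
Since $A_{12}A_{21}=A_{11}$, this gives $K_{g_1}\sub[M,M]+K_{g_2}$. Therefore $[K_{g_1},K_{g_1}]\sub[K_{g_1},[M,M]]\sub[M,M]$. The same holds for $g_2$.
\end{proof}

\begin{lem}\label{three}
Let $g_0,g_1,g_2$ be mutually orthogonal nonzero projections. Let $J$ be a subspace of $K$ with $[J,\tau(A_{ij})]\sub J$ for all $i\neq j$. If $J\cap\tau(A_{12})\neq0$, then $\tau(A_{ij})\sub J$ for all $i\neq j$.
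\end{lem}
\begin{proof}
Put $X_{ij}:=\{x\in A_{ij}\mid\tau(x)\in J\}$. Then $X_{ij}^*=X_{ji}$ and, by \eqref{roots},
$$X_{ij}A_{jk}+A_{ij}X_{jk}\sub X_{ik}\qquad(i,j,k\text{ distinct}).$$
Choose a homogeneous $0\neq x\in X_{12}$ and put $I:=AxA$. Call a pair $(i,j)$ good if $g_iIg_j\sub X_{ij}$. The pair $(2,0)$ is good, as $g_2Ig_0=A_{21}(xA_{20})$. If $(i,j)$ is good and $k$ is the third index, then $(i,k)$ and $(k,j)$ are good, because $I=Ig_jA=Ag_iI$ by \eqref{full}. Along the path
$$(2,0),\ (2,1),\ (0,1),\ (0,2),\ (1,2),\ (1,0)$$
we see that all six pairs are good. Applying $*$, we also get $g_iI^*g_j\sub X_{ij}$. Since $I+I^*=A$, it follows that $X_{ij}=A_{ij}$.
\end{proof}

\subsection{Recognition from a finite corner}
\emph{In this subsection, $L$ is a Lie subalgebra of $K$ which generates $A$ as an associative algebra.}

\begin{lem}\label{leave}
Let $f$ be a projection, $S$ a set of homogeneous elements of $L\cap K_f$, and $B$ the associative algebra generated by $S$. Put
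$$Y:=\{x\in(1-f)Af\mid\tau(x)\in L+K_f\}.$$
Then $YB\sub Y$ and $(1-f)LB\sub Y$. If moreover $[K_f,K_f]\sub L$, then $\tau(YB)\sub L$.
\end{lem}
\begin{proof}
Let $s\in S$ and $x\in Y$. Since $sx=0$, \eqref{tau} gives
$$\tau(xs)=[\tau(x),s]\in L+[K_f,K_f].$$
This proves the first and the last assertions. For $y\in L$, we have $\tau((1-f)ys)=[y,s]-\tau(fys)\in L+K_f$. So $(1-f)LS\sub Y$, and the second assertion follows from the first.
\end{proof}

\begin{Pro}\label{spread}
Suppose that there are mutually orthogonal nonzero projections $g_0,g_1,g_2$ with $\tau(A_{ij})\sub L$ for all $i\neq j$. Then $[K,K]\sub L$.
\end{Pro}
\begin{proof}
Put $f:=g_0+g_1+g_2$. Lemma \ref{two}, applied to $g_0$ and $g_1+g_2$, gives $[K_f,K_f]\sub L$. By \eqref{roots}, the associative algebra generated by the spaces $\tau(A_{ij})$, $i\neq j$, contains every $A_{ik}$ with $i\neq k$, so it equals $fAf$. Apply Lemma \ref{leave} with $B=fAf$. As $f\in B$, we find that $Y$ is a right $fAf$-module with
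$$(1-f)Lf\sub Y,\qquad\tau(Y)\sub L.$$

Let $y\in L$ and $x\in Y$ be homogeneous. The element
$$y':=y-\tau((1-f)yf)=fyf+(1-f)y(1-f)$$
belongs to $L$, and
$$[y',\tau(x)]=\tau((1-f)yx)-(-1)^{|x||y|}\tau(x\cdot fyf).$$
The last term lies in $\tau(Y)$, so $(1-f)yx\in Y$. Hence $Z:=fAf+Y$ satisfies $LZ\sub Z$. Since $L$ generates $A$ and $f\in Z$, we get $Z=Af$, that is, $Y=(1-f)Af$.

Now let $h\neq f$ be a projection with $f\in hAh$. Then $\tau((h-f)Af)\sub L$, so $[K_h,K_h]\sub L$ by Lemma \ref{two}. Lemma \ref{proj}(ii) completes the proof.
\end{proof}

\begin{Pro}\label{corner}
Let $f$ and $g\neq0$ be projections. Suppose that the associative algebra $B$ generated by some set of homogeneous elements of $L\cap K_f$ contains $gAg$. Then $[K,K]\sub L$ in each of the following cases:

(a) $V$ is infinite dimensional;

(b) $L$ is spanned by homogeneous elements whose ranks on $V$ are at most $d$, and
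$$\dim V>\big(d+1+(\rk g)^4+4\kappa\big)\rk f.$$
\end{Pro}
\begin{proof}
Put $\varphi:=\rk f$ and $\gamma:=\rk g$. Since $g\in B\sub fAf$, the element $f-g$ is a projection. We give the estimates for case (b). In case (a), the same arguments show that the codimensions in Steps 1 and 2 are finite, which is all that Step 3 then needs.

\smallskip
\noindent{\bf Step 1.} \emph{The space $(1-f)LgW$ has codimension at most $(d+1)\varphi$ in $W$.}

Put $N:=fW+LgW$ and $L':=\{z\in L\mid zW\sub N\}$. Let $M$ be $V$ or $V'$. By \eqref{full}, there is a homogeneous $0\neq u\in gM$. For $y\in L$, Lemma \ref{leave} provides
$$z=\tau((1-f)yg)+c\in L\qquad\text{with }c\in K_f.$$
The adjoint of $(1-f)yg$ has its image in $gW\sub fW$. Therefore $z\in L'$ and $(y-z)u\in fM$. So if $L_u$ denotes the annihilator of $u$ in $L$, then $L'+L_u$ has codimension at most $\dim fM$ in $L$. Choose homogeneous $y_1,\ldots,y_k$ spanning a complement to it, where $k\leq\dim fM$. In case (b), take them of rank at most $d$ on $V$, and hence on $V'$.

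Take an ordered homogeneous basis of $L$ made of the $y_j$ and of elements of $L'$, followed by a basis of $L_u$. The irreducible $L$-module $M$ is spanned by the ordered monomials applied to $u$. A nonempty monomial which does not kill $u$ has no letter from $L_u$, so it begins with some $y_j$ or with an element of $L'$. Thus
$$M\sub N+y_1M+\cdots+y_kM.$$
Adding the results for $V$ and $V'$, we see that $N$ has codimension at most $d\varphi$. The claim follows, since $N=fW\op(1-f)LgW$.

\smallskip
\noindent{\bf Step 2.} \emph{There is a right ideal $I$ such that $fI=0$, $\tau(Ig)\sub L+K_{f-g}$, and $IW$ has codimension at most $(d+1+\gamma^4)\varphi$.}

The right $gAg$-module $X':=(1-f)L\,gAg$ satisfies $\tau(X')\sub L+K_f$ by Lemma \ref{leave}. Consider its submodule
$$X:=\{x\in X'\mid\tau(x\,gAg)\sub L+K_{f-g}\}.$$
We have $K_f=K_{f-g}+\tau(fAg)$, $\dim fAg\leq\gamma\varphi$ and $\dim gAg\leq\gamma^2$. So $X$ has codimension at most $\gamma^3\varphi$ in $X'$. Elements of $X'$ have rank at most $\gamma$. Hence $XW$ has codimension at most $\gamma^4\varphi$ in $X'W=(1-f)LgW$. Now take $I:=XA$, for which $IW=XW$ and $Ig=X\,gAg=X$.

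\smallskip
\noindent{\bf Step 3.} \emph{The hypothesis of Proposition \ref{spread} holds.}

In case (b) with $V$ finite dimensional, $\dim W=2\dim V$. So in both cases Lemma \ref{proj}(iv) gives $2\varphi$ mutually orthogonal nonzero projections in $I$. They are orthogonal to $f$. Let $g_1$ be the sum of $\varphi$ of them, $g_2$ the sum of the others, $g_0:=g$ and $h:=g_0+g_1+g_2$. The space $A_{12}$ is a direct sum of $\varphi^2$ nonzero blocks, so
$$\dim\tau(A_{12})\geq\varphi^2>\dim K_{f-g}.$$
Since $h(f-g)=0$, the algebras $K_h$ and $K_{f-g}$ commute. Therefore
$$H:=K_h\cap(L+K_{f-g})$$
is a Lie subalgebra, and $J:=K_h\cap L$ is an ideal of $H$ of codimension at most $\dim K_{f-g}$. By Step 2, $H$ contains $\tau(A_{10})$ and $\tau(A_{20})$. By \eqref{roots}, it contains $\tau(A_{12})$ as well. Comparing dimensions, we get $J\cap\tau(A_{12})\neq0$. Lemma \ref{three} now shows that $\tau(A_{ij})\sub J\sub L$ for all $i\neq j$.
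\end{proof}

\section{Classification of irreducible finitary Lie superalgebras}
It remains to find projections $f,g$ to which Proposition \ref{corner} applies. For infinite dimensional $V$ this is immediate, while for finite dimensional $V$ the rank of $f$ must be kept small. We first describe the standard algebras over an algebraically closed field.

\begin{Example}\label{four}
Let $\bbbf$ be algebraically closed. Then $D=\bbbf$, or $D=\bbbf[j]$ with $j$ odd and $j^2=1$. We denote the Lie superalgebra $R(V,\Pi)$ by $\gl(V,\Pi)$ in the first case and by $\mathfrak q(V,\Pi)$ in the second. Next, let $\beta$ be a nondegenerate homogeneous bilinear form on $V$ which is supersymmetric or skew-supersymmetric. The maps of finite rank which are skew with respect to $\beta$ form the Lie superalgebra $\mathfrak{osp}(V,\beta)$ if $\beta$ is even, and $\mathfrak{pe}(V,\beta)$ if $\beta$ is odd.
\end{Example}

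The following description of superinvolutions is known; see \cite{R,GS}.

\begin{lem}\label{closed}
If $\bbbf$ is algebraically closed and $A$ is an envelope, then $K$ is one of the four algebras of Example \ref{four}, and $\kappa\leq2$.
\end{lem}
\begin{proof}
If $A=R\op R^*$, then $K=R$ and $\kappa=\dim D$. So suppose that $A\cong R$.

Assume that $D=\bbbf[j]$, and let $p\neq0$ be a projection. Then $pAp$ is a matrix algebra over $\bbbf[j]$. The odd part of its ordinary center is $*$-stable and is spanned by an element $z$ with $z^2=p$. So $z^*=\pm z$ and $p=(z^2)^*=-(z^*)^2=-p$, a contradiction.

Hence $D=\bbbf$. Up to parity, both $V$ and $V'$ are isomorphic to a fixed minimal left ideal of the simple algebra $A$. So there is a homogeneous bijection $\theta:V\to V'$ which supercommutes with $A$, and it is unique up to a scalar. Then $\sigma$ is the adjoint map of the form $\beta(v,w):=(\theta v,w)$. It is also the adjoint map of the form $(-1)^{|v||w|}\beta(w,v)$, which therefore equals $\pm\beta$. Since $V'=\theta V$, the algebra $R$ consists of all maps of finite rank having a $\beta$-adjoint. Thus $K$ is $\mathfrak{osp}(V,\beta)$ or $\mathfrak{pe}(V,\beta)$, and $\kappa=2$.
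\end{proof}

\subsection{Finite dimension}
\emph{In this subsection, $\bbbf$ is algebraically closed and $V$ is finite dimensional.} For the next two statements, let $L\sub K$ be a Lie subalgebra which generates the envelope $A$. Suppose that $L$ has a homogeneous basis $y_1,\ldots,y_m$ with $\rk y_i\leq t$, where $t\geq4$, and put $\ell:=\log_2t$. We refer to the $y_i$ as \emph{letters}. A monomial in the letters, possibly empty, is \emph{short} if it involves at most $2\ell+1$ different letters.

The proof of the following lemma uses Macaulay's familiar device of choosing a basis of monomials which is closed under taking divisors.

\begin{lem}\label{short}
If $Z$ is a subspace of $W$ with $\dim Z\leq t$, then each element of $A$ agrees on $Z$ with a linear combination of short monomials. Consequently, if $b,b'\in A$ are homogeneous and $\rk b'\leq t$, then $bAb'$ is spanned by the elements $bwb'$ with $w$ short.
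\end{lem}
\begin{proof}
Let $A$ act diagonally on the direct sum $M$ of $\dim Z$ copies of $W$, and let $v\in M$ be a vector whose coordinates form a basis of $Z$. Each letter has rank at most $t^2$ on $M$. The space $\bbbf v+Av$ is spanned by the vectors $y^av$, where $y^a=y_1^{a_1}\cdots y_m^{a_m}$ and $a_i\leq1$ for odd $y_i$. Order these exponents first by total degree and then lexicographically. Call $a$ \emph{essential} if $y^av$ is not a combination of the $y^cv$ with $c<a$. The vectors $y^av$ with $a$ essential form a basis of $\bbbf v+Av$.

Let $a$ be essential and $a=a'+a''$ with nonnegative entries. We claim that $a'$ is essential. Otherwise, write $y^{a'}v$ as a combination of the $y^cv$ with $c<a'$, and apply $y^{a''}$. Modulo monomials of lower degree, $y^{a''}y^{a'}$ equals $\pm y^a$, and $y^{a''}y^c$ equals $\pm y^{a''+c}$ or zero. As $a''+c<a$, this contradicts the choice of $a$.

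Suppose now that $y^a$ involves $s\geq1$ different letters, the first of which is $y_i$. At least $2^{s-1}$ of the exponents $a'$ above have $a'_i\geq1$. The corresponding vectors $y^{a'}v$ are linearly independent and lie in $y_iM$. So $2^{s-1}\leq t^2$, which means that $y^a$ is short. For the last assertion, take $Z=b'W$.
\end{proof}

\begin{Pro}\label{few}
There are a set $S$ of at most $22\ell^2$ letters and a nonzero projection $g$ with $\rk g\leq4$ such that the associative algebra generated by $S$ contains $gAg$.
\end{Pro}
\begin{proof}
We start with one letter and enlarge $S$ gradually. At each moment, $B$ denotes the associative algebra generated by $S$; it is $*$-stable. To \emph{adjoin} a short monomial means to add its letters to $S$. We use two elementary facts. The last nonzero power of a nonzero nilpotent operator on a space of dimension $k$ has rank at most $k/2$. If $z$ is homogeneous and not nilpotent, then some polynomial in $z^2$ without constant term is a nonzero even idempotent.

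\smallskip
\noindent{\bf Step 1.} \emph{Suppose that $B$ contains a homogeneous element $b\neq0$ of rank $k\leq t$. After adjoining at most three short monomials, $B$ contains either a nonzero homogeneous element of rank at most $k/2$, or $eAe$ for some even idempotent $e\neq0$.}

Since $bA$ is generated by an idempotent, $b\in bAb$. By Lemma \ref{short}, $bwb\neq0$ for some short $w$. Adjoin $w$. The element $z:=bw\in B$ maps $W$ into $bW$ and is nonzero on $bW$. If it is nilpotent, then a suitable $z^ib$ is nonzero of rank at most $k/2$. Otherwise, $B$ contains an even idempotent $e\neq0$ of rank at most $k$.

As long as $eBe\neq eAe$, Lemma \ref{short} lets us enlarge $eBe$ by adjoining one short monomial. After doing this at most twice, either $eBe=eAe$ and we are done, or $\dim eBe\geq3$. In the latter case, $eBe$ is not a division superalgebra. So it contains a homogeneous $z'\neq0$ which is singular on $eW$. If $z'$ is nilpotent, take its last nonzero power. If not, $eBe$ contains an even idempotent $e'\neq0,e$, and one of $e'$, $e-e'$ has rank at most $k/2$.

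\smallskip
\noindent{\bf Step 2.} \emph{Construction of $g$.}

The rank can be halved at most $\ell$ times. So after adjoining at most $3(\ell+1)$ short monomials, we have $eAe\sub B$ for some even idempotent $e\neq0$. As $A$ is spanned by homogeneous elements of rank $\kappa$, there is such an element $b$ in $eAe$. Write $bA=e_1A$ with $e_1$ an even idempotent. Then $e_1e$ is an even idempotent of rank $\kappa$ in $eAe$. Replacing $e$ by it, we may assume that $\rk e=\kappa\leq2$.

We have $e^*Ae^*\sub B$. Each of $eAe^*$ and $e^*Ae$ has dimension at most $4$, so they lie in $B$ once at most eight more short monomials are adjoined. The spaces $eW$ and $e^*W$ are not orthogonal. By Lemma \ref{proj}(iii), $eA+e^*A$ contains a projection $g\neq0$ of rank at most $4$. Since also $g=g^*\in Ae+Ae^*$, we obtain
$$gAg\sub eAe+eAe^*+e^*Ae+e^*Ae^*\sub B.$$
Finally, $|S|\leq1+(3\ell+11)(2\ell+1)\leq22\ell^2$, because $\ell\geq2$.
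\end{proof}

\begin{Thm}[Classification Theorem in Finite Dimension]\label{finite}
Let $V$ be a finite dimensional superspace over an algebraically closed field of characteristic not $2$. Let $L$ be an irreducible Lie subalgebra of $\gl(V)$ generated by homogeneous elements of rank at most $r$ on $V$. If
$$\dim V>5\cdot10^4\,r^2\log_2^2(4r),$$
then $[K,K]\sub L\sub K$, where $K$ is $\gl(V)$, $\mathfrak q(V)$, $\mathfrak{osp}(V,\beta)$ or $\mathfrak{pe}(V,\beta)$.
\end{Thm}
\begin{proof}
Take the envelope of Lemma \ref{envelope}. The algebra $L$ is spanned by its generators $x$ and the brackets $[x,z]$ with $z\in L$ homogeneous. All these elements have rank at most $d:=2r$ on $V$, and hence at most $t:=4r$ on $W$. Choose a basis among them, and take $S$ and $g$ from Proposition \ref{few}, with $\ell=\log_2(4r)$. By Lemma \ref{proj}(ii), there is a projection $f$ with $S\sub K_f$ and
$$\rk f\leq2\cdot22\ell^2\cdot4r=176\,r\ell^2.$$
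Since $\rk g\leq4$ and $\kappa\leq2$,
$$\big(d+1+(\rk g)^4+4\kappa\big)\rk f\leq(2r+265)\cdot176\,r\ell^2\leq46992\,r^2\ell^2<\dim V.$$
Now apply Proposition \ref{corner}(b) and Lemma \ref{closed}.
\end{proof}

We deduce an analogue of the bounds on eigenspaces in \cite{HLS,GuS}.

\begin{cor}\label{eigen}
Let $L\sub\gl(V)$ be irreducible and not standard, and suppose that each proper ideal of $L$ is central. Let $x\in L$ be an even element with more than one eigenvalue. Then the codimension $\nu$ of each generalized eigenspace of $x$ satisfies
$$\dim V\leq2\cdot10^5\,\nu^2\log_2^2(8\nu).$$
\end{cor}
\begin{proof}
Write $V=V_\mu\op U$, where $V_\mu$ is the given generalized eigenspace and $U$ is the sum of the others. Let $L=\op_\alpha L^\alpha$ be the generalized eigenspace decomposition for $\operatorname{ad}x$. Since $L^\alpha V_\mu\sub V_{\mu+\alpha}$ and $V$ is irreducible, $L\neq L^0$. The spaces $L^\alpha$, $\alpha\neq0$, generate an ideal which is not central, so they generate $L$. For $y\in L^\alpha$ with $\alpha\neq0$, we have $yV\sub U+yU$, so $y$ has rank at most $2\nu$ on $V$. Apply Theorem \ref{finite} with $r=2\nu$.
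\end{proof}

\begin{Example}
(1) Let $r\geq3$. The Lie algebra $\mathfrak{sl}_{r+2}$ acts irreducibly on $\Lambda^2\bbbf^{r+2}$, a space of dimension $(r+1)(r+2)/2$. It is generated by off-diagonal matrix units, which act with rank $r$, and its dimension is too small for it to be standard on this space. So the exponent of $r$ in Theorem \ref{finite} cannot be lowered.

(2) Over $\mathbb C$, the simple Lie superalgebra $W(m)$, $m\geq3$, acts irreducibly on the Grassmann algebra $\Lambda(\xi_1,\ldots,\xi_m)$ modulo constants. The element $\xi_1\cdots\xi_m\,\partial/\partial\xi_1$ has rank one. So the assumption on the eigenvalues in Corollary \ref{eigen} is needed.
\end{Example}

\subsection{Infinite dimension}
\emph{In this subsection, $\bbbf$ is any field of characteristic not $2$.} The first lemma is the usual reduction for finitary algebras, as in \cite{Ba,BS}.

\begin{lem}\label{reduce}
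A simple finitary Lie superalgebra $L$ is isomorphic to an irreducible subalgebra of some $\fgl(V)$.
\end{lem}
\begin{proof}
Let $L\sub\fgl(M)$, and fix a maximal chain of submodules of $M$. For a homogeneous $v\neq0$, let $M_v^+$ be the intersection of the members containing $v$, and $M_v^-$ the union of the other members. Then $M_v^+/M_v^-$ has no proper nonzero submodule. If $L$ acts nontrivially on one of these quotients, it acts faithfully and by maps of finite rank, and we are done.

Otherwise $Lv\sub M_v^-$ for all $v$. Let $S$ be a finite set of homogeneous elements of $L$, and put $U:=SM$. If $v\in U$ is homogeneous, $s\in S$ and $sv\neq0$, then $U\cap M_{sv}^+$ is strictly smaller than $U\cap M_v^+$. As $U$ is finite dimensional, all sufficiently long products of elements of $S$ vanish. Thus each finitely generated subalgebra of $L$ is nilpotent.

Choose homogeneous $x,y$ with $[x,y]\neq0$. By simplicity, $x$ lies in the ideal generated by $[x,y]$ in some finitely generated subalgebra $H$ containing $x$ and $y$. The ideal $I$ of $H$ generated by $x$ then satisfies $I=[I,H]$. This contradicts the nilpotency of $H$.
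\end{proof}

The next lemma belongs to the graded Herstein theory of \cite{Mo,GS}. We include a proof, since it is short in our setting.

\begin{lem}\label{simple}
If $A$ is an envelope and $V$ is infinite dimensional, then $[K,K]$ is simple and infinite dimensional.
\end{lem}
\begin{proof}
By Lemma \ref{proj}(iv), there are arbitrarily many mutually orthogonal nonzero projections. For three or more of them, \eqref{roots} shows that $[K,K]$ contains all $\tau(A_{ij})$, $i\neq j$. Hence $[K,K]$ is infinite dimensional and not abelian.

Let $J$ be an ideal of $[K,K]$ containing a homogeneous element $z\neq0$. Choose a projection $g_1$ with $z\in K_{g_1}$. Let $h\neq g_1$ be any projection with $g_1\in hAh$. Put $g_2:=h-g_1$, and choose a nonzero projection $g_0\in(1-h)A$. Since $z\in zA_{12}A_{21}$, there is $x\in A_{12}$ with $zx\neq0$. Then $0\neq\tau(zx)=[z,\tau(x)]\in J$. Lemma \ref{three} gives $\tau(A_{12})\sub J$, and Lemma \ref{two} gives $[K_h,K_h]\sub J$. Taking the union over $h$, we get $J=[K,K]$.
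\end{proof}

\begin{Thm}[Classification Theorem in Infinite Dimension]\label{infinite}
Let $\bbbf$ be a field of characteristic not $2$.

(i) If $V$ is infinite dimensional, then every irreducible Lie subalgebra of $\fgl(V)$ is standard.

(ii) Up to isomorphism, the infinite dimensional simple finitary Lie superalgebras over $\bbbf$ are exactly the algebras
$$[R,R]\qquad\text{and}\qquad[K(R,\sigma),K(R,\sigma)],$$
where $R=R(V,\Pi)$ is as in Example \ref{R} with $V$ infinite dimensional, and $\sigma$ is a superinvolution of $R$.

(iii) If $\bbbf$ is algebraically closed, these are the derived algebras of the algebras $K$ in the following table. Those of countable dimension are the direct unions of matrix superalgebras in the last column.
$${\small
\begin{tabular}{|c|c|l|}
\hline
type&$K$&$[K,K]$ in countable dimension\\
\hline
linear&$\gl(V,\Pi)$&$\mathfrak{sl}(m|\infty)$, $0\leq m\leq\infty$\\
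\hline
queer&$\mathfrak q(V,\Pi)$&$\mathfrak{sq}(\infty)$\\
\hline
orthosymplectic&$\mathfrak{osp}(V,\beta)$&$\mathfrak{osp}(m|2n)$, $0\leq m,n\leq\infty$, $m+n=\infty$\\
\hline
periplectic&$\mathfrak{pe}(V,\beta)$&$\mathfrak{spe}(\infty)$\\
\hline
\end{tabular}}$$
\end{Thm}
\begin{proof}
(i) Let $L$ be such a subalgebra, with the envelope $A$ of Lemma \ref{envelope}. Choose a projection $g\neq0$. The finite dimensional space $gAg$ lies in the associative algebra generated by a finite set $S$ of homogeneous elements of $L$. By Lemma \ref{proj}(ii), $S\sub K_f$ for some projection $f$. Proposition \ref{corner}(a) gives $[K,K]\sub L$.

(ii) The listed algebras are finitary, and they are simple and infinite dimensional by Lemma \ref{simple}. Conversely, let $L$ be infinite dimensional, simple and finitary. By Lemma \ref{reduce} and (i), we may assume that $[K,K]\sub L\sub K$. Then $L=[L,L]\sub[K,K]$.

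(iii) The first assertion follows from Lemma \ref{closed}. If $L=[K,K]$ has countable dimension, then so have $V=LV$ and $V'=LV'$. Two spaces of at most countable dimension with a nondegenerate pairing have dual bases \cite{Ma}. We apply this to the homogeneous components of $V$ and $V'$ in the linear type, to their even components in the queer type, and to the two components of $V$ in the periplectic type. In the orthosymplectic type, the Gram--Schmidt process gives an orthonormal basis of one component of $V$ and a symplectic basis of the other. In these bases, $K$ consists of the matrices of the corresponding type with finitely many nonzero entries, which gives the last column.
\end{proof}

\end{document}
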